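\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Sf}{\mathrm{Sf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof of the homological bulk-edge correspondence]
{A short proof of the homological bulk-edge correspondence for Weyl semimetals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For a family of two-band tight-binding Weyl semimetals, Gomi proved that the Fermi arc represents the surface projection of the relative homology class dual to the Chern class of the Bloch bundle. We give a direct proof. The bulk momenta at which the Bloch vector points along the $y$-axis form a curve dual to the Chern class, and this curve is a graph over the Fermi arc with the projected Weyl points removed. The correspondence therefore holds already at the level of cycles. The argument needs neither the bulk-edge correspondence for insulators, nor homology bases, nor transfer matrices, and it dispenses with two of the four original hypotheses.
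\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:introduction}

\subsection{Bulk-edge correspondence and Fermi arcs}

A \textit{bulk-edge correspondence} equates a topological invariant of a periodic Hamiltonian with an invariant of the states that appear when the crystal is cut. For a two-dimensional insulator both invariants are integers \cite{Hatsu}. In a three-dimensional \textit{Weyl semimetal} the gap closes at finitely many momenta, and the surface states of zero energy trace out curves, the \textit{Fermi arcs} \cite{AMV,Wan}. The invariants to be compared are then homology classes.

Let $T^d = \R^d/2\pi\Z^d$, oriented by the order of its coordinates, and let $\pi : T^3 \to T^2$ forget $k_z$. Let $\hat{H}$ be a smooth map from $T^3$ to the traceless Hermitian $2 \times 2$ matrices, invertible outside a finite set $W$ of \textit{Weyl points}. Its negative eigenspaces form the Bloch line bundle $E_{\hat{H}} \to T^3 \setminus W$. For $k \in T^2$, the \textit{edge Hamiltonian} $\hat{H}^\sharp(k)$ is the compression of multiplication by $\hat{H}(k, \cdot)$ to the subspace $L^2_+(S^1, \C^2) \subset L^2(S^1, \C^2)$ spanned by the positive Fourier modes. The Fermi arc is the set
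$$
F = \{ k \in T^2 \mid 0 \in \sigma(\hat{H}^\sharp(k)) \}.
$$

Mathai and Thiang \cite{M-T1,M-T2} proposed that $F$ should represent the class
$$
\pi_* \PD(c_1(E_{\hat{H}})) \in H_1(T^2, \pi(W)),
$$
where $\PD$ is Poincar\'e duality. In their language, the Fermi arc is homologous to the projection of a \textit{Dirac string}, that is, of a cycle dual to $c_1(E_{\hat{H}})$. Thiang \cite{Th1} justified this picture by means of spectral flow; see \cite{Th2} for a survey. Gomi \cite{Gomi} gave the proposal a precise form, which includes parametrizing the set $F$ as a cycle, and proved it for the models below.

\subsection{Main result}

The models are pulled back from the local model
$$
\hat{H}_{\loc}(a, b, \theta) =
\begin{pmatrix}
b & a + e^{i\theta} \\
a + e^{-i\theta} & -b
\end{pmatrix},
\qquad (a, b, \theta) \in \R^2 \times S^1,
$$
which fails to be invertible only at $(1, 0, \pi)$ and $(-1, 0, 0)$.

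\begin{assumption} \label{assumption}
We have $\hat{H}(k, k_z) = \hat{H}_{\loc}(a(k), b(k), k_z)$ for smooth functions $a, b : T^2 \to \R$ such that:
\begin{enumerate}
\item[(A1)]
The set $\pi(W) = \{ k \in T^2 \mid b(k) = 0,\ \lvert a(k) \rvert = 1 \}$ is finite.

\item[(A2)]
The set $C = \{ k \in T^2 \mid b(k) = 0,\ \lvert a(k) \rvert < 1 \}$ has finitely many connected components, and $db \neq 0$ at each of its points.
\end{enumerate}
\end{assumption}

These are conditions (a) and (c) of \cite[Assumption 1.2]{Gomi}. We do not impose conditions (b) and (d) there, which concern the Jacobian of $(a, b)$. The following statement thus contains the main theorem of that paper \cite[Theorem 1.3]{Gomi}.

\begin{thm} \label{thm:main}
Under Assumption \ref{assumption}, there is a class $\mathcal{F}(\hat{H}^\sharp) \in H_1(T^2, \pi(W))$ with the following properties.
\begin{enumerate}
\item
It is determined by the spectra of the edge Hamiltonians: up to sign, it is the Poincar\'e dual of their spectral flow (Definition \ref{dfn:edge_index}).

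\item
It equals $\pi_* \PD(c_1(E_{\hat{H}}))$.

\item
If $F \neq \emptyset$, it is represented by a finite sum of paths in $T^2$ whose images have union $F$.
\end{enumerate}
\end{thm}

The proof in \cite{Gomi}, the only one we know of, finds all eigenvalues of the edge Hamiltonian by transfer matrices. It then derives the bulk-edge correspondence for two-dimensional insulators from a homotopy classification, constructs bases of the relevant homology groups, and compares three classes coefficient by coefficient.

Our proof rests on one observation. Write $\hat{H}_{\loc} = h \cdot \sigma$ in terms of the Pauli matrices. As $\theta$ varies, $h$ runs over the horizontal unit circle centred at $(a, 0, b)$. This circle meets the open negative $y$-axis if and only if $b = 0$ and $\lvert a \rvert < 1$, and then exactly once. The same condition says that there is an edge state of zero energy. So the preimage of $(0, 1, 0)$ under $-h/\lvert h \rvert$ is a Dirac string lying exactly over $C$, as the graph $k_z = \arccos(-a(k))$.

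Several ingredients have earlier sources. The statement and the definition of $\mathcal{F}(\hat{H}^\sharp)$ are Gomi's, and he also parametrizes the components of $C$ and counts the spectral flow by crossings with them. The description of edge states by the position of the loop $h$ is due to Mong and Shivamoggi \cite{M-S}, who used it for a geometric proof of the two-dimensional correspondence for nearest-layer models (see also \cite{Sha}). Dwivedi \cite{Dwi} computed the Fermi arcs of essentially the present models. Finding a Chern number from the preimage of a point of the sphere is classical; see \cite{SPFKS} for its use in two-band models. What we add is the use of this particular preimage, which gives (2) and (3) together. Gomi also proves (2) by itself for general continuous Hamiltonians \cite[Proposition 3.11]{Gomi}. That result is not part of his main theorem, and we neither use nor reprove it.

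\medskip

In \S\ref{sec:local_model} we record two facts about the local model, one for the edge and one for the bulk. In \S\ref{sec:correspondence} we define the edge index, prove the theorem and give two examples. The operator estimate behind the first fact is in \S\ref{sec:spectral_analysis}. We take for granted only the definition and homotopy invariance of spectral flow and textbook differential topology. All coefficients are integers.


\section{Local model}
\label{sec:local_model}

\subsection{The edge spectrum near zero}

Let $\hat{H}^\sharp_{\loc}(a, b)$ be the compression of $\hat{H}_{\loc}(a, b, \cdot)$ to $L^2_+(S^1, \C^2)$. It is bounded, self-adjoint and norm continuous in $(a, b)$. Put
$$
g(a, b) = \sqrt{b^2 + (1 - \lvert a \rvert)^2}.
$$

\begin{prop} \label{prop:spectrum}
In the interval $(-g, g)$, the spectrum of $\hat{H}^\sharp_{\loc}(a, b)$ consists of the simple eigenvalue $b$ if $\lvert a \rvert < 1$, and is empty if $\lvert a \rvert \ge 1$.
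\end{prop}

We prove this in \S\ref{sec:spectral_analysis}.

\begin{cor} \label{cor:zero}
The operator $\hat{H}^\sharp_{\loc}(a, b)$ has $0$ in its spectrum exactly when $b = 0$ and $\lvert a \rvert \le 1$. For $(a, b) \neq (\pm 1, 0)$ it is Fredholm, with essential spectrum of both signs.
\end{cor}

\begin{proof}
For $(a, b) \neq (\pm 1, 0)$ we have $g > 0$, so the proposition gives the first claim and the Fredholm property. The first claim extends to $(\pm 1, 0)$ because the non-invertible operators form a closed set. Finally, the quadratic form of the operator is $b \lVert x \rVert^2$ on the vectors $(x, 0)$ and $-b \lVert y \rVert^2$ on the vectors $(0, y)$. Hence it is not definite on any subspace of finite codimension.
\end{proof}

\subsection{The Bloch vector}
\label{subsec:Bloch}

We have $\hat{H}_{\loc} = h \cdot \sigma$ with $h = (a + \cos\theta, -\sin\theta, b)$. Where $h \neq 0$, define the \textit{Bloch vector}
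$$
n = (n_x, n_y, n_z) = -h/\lvert h \rvert \in S^2.
$$
Orient $S^2$ by the outward normal, and let $\mu \in H^2(S^2)$ be the positive generator. Put $p = (0, 1, 0)$. Near $p$, the pair $(n_z, n_x)$ is a positively oriented chart of $S^2$.

\begin{lem} \label{lem:Bloch}
We have $n = p$ if and only if $b = 0$, $\lvert a \rvert < 1$ and $\theta = \arccos(-a)$. At such a point $\sin\theta > 0$, and
$$
dn_z = -\frac{db}{\sin\theta}, \qquad
dn_x = d\theta - \frac{da}{\sin\theta}.
$$
\end{lem}

\begin{proof}
The equation $n = p$ means $b = 0$, $a + \cos\theta = 0$ and $\sin\theta > 0$. There $h_x = h_z = 0$ and $\lvert h \rvert = \sin\theta$, so $dn_z = -dh_z/\sin\theta$ and $dn_x = -dh_x/\sin\theta$.
\end{proof}

For $\hat{H}$ as in Assumption \ref{assumption}, we also write $n : T^3 \setminus W \to S^2$ for the Bloch vector. The negative eigenspace of $\hat{H}$ is the positive eigenspace of $n \cdot \sigma$, so $E_{\hat{H}}$ is the pull-back of the Hopf line bundle by $n$. The Chern class of the Hopf bundle is $\mu$ or $-\mu$, according to convention. We choose $\mu$, so that
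\begin{equation} \label{eq:Chern}
c_1(E_{\hat{H}}) = n^*\mu.
\end{equation}
This is the convention of \cite{Gomi}, where the Chern number $+1$ is assigned to the model $h = (\sin k_x, \sin k_y, u + \cos k_x + \cos k_y)$ with $0 < u < 2$. Indeed, $-h/\lvert h \rvert$ then takes the value $(0, 0, 1)$ only at $(\pi, \pi)$, where it preserves orientation. With the other convention, delete the minus sign in Definition \ref{dfn:edge_index} and reverse the paths in (3).


\section{Homological bulk-edge correspondence}
\label{sec:correspondence}

\subsection{Curves and relative homology}

Let $M = T^d$ with $d = 2$ or $3$, and let $P \subset M$ be finite. Let $D$ be a union of small disjoint closed balls centred at the points of $P$, and put $N = M \setminus \operatorname{int} D$. Lefschetz duality for $N$ defines
$$
\PD : H^{d-1}(M \setminus P) \cong H^{d-1}(N) \cong H_1(N, \partial N)
\cong H_1(M, D) \cong H_1(M, P),
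$$
independently of the radii.

By a \textit{curve} we mean an oriented $1$-dimensional submanifold $\Gamma \subset M \setminus P$ without boundary which is closed as a subset of $M \setminus P$. A normal frame is called positive if a positive tangent vector followed by it is a positive frame of $M$. The Thom class of the normal bundle gives a class $\tau_\Gamma \in H^{d-1}(M \setminus P)$ with the following standard properties (\cite[\S 6]{B-T}, \cite[\S VI.11]{Bre}).
\begin{enumerate}
\item[(T1)]
If $\Gamma$ is transverse to $\partial N$, then $\tau_\Gamma|_N$ is dual to $[\Gamma \cap N] \in H_1(N, \partial N)$.

\item[(T2)]
If $d = 2$, the value of $\tau_\Gamma$ on a loop transverse to $\Gamma$ is the number of crossings in the positive normal direction minus the number in the negative one.

\item[(T3)]
If $d = 3$, and $\Gamma$ is the preimage of a point under a smooth map $\phi : M \setminus P \to S^2$ whose differential sends positive normal frames to positive frames, then $\tau_\Gamma = \phi^*\mu$.
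\end{enumerate}
Property (T1) fixes the sign of $\PD$, in agreement with \cite{Gomi}.

\begin{lem} \label{lem:curve}
Let $\Gamma$ be a curve with finitely many components. Parametrize each component in the positive direction, by a loop $f_j : [0, 1] \to M$ if it is a circle and by a diffeomorphism $f_j$ from $(0, 1)$ otherwise. In the second case $f_j$ extends continuously to $[0, 1]$, with both ends in $P$. Moreover,
$$
\PD(\tau_\Gamma) = \Big[ \sum\nolimits_j f_j \Big] \in H_1(M, P).
$$
\end{lem}

\begin{proof}
In the second case $f_j^{-1}(N)$ is compact, because the component is closed in $M \setminus P$. So for $t$ near $0$ the point $f_j(t)$ stays in $D$, and by connectedness in a single ball. The balls can be taken arbitrarily small, so $f_j(t)$ converges to the centre of that ball as $t \to 0$. The same holds as $t \to 1$.

By Sard's theorem we can choose the radii so that $\Gamma$ is transverse to $\partial N$. Cutting the $f_j$ at the finitely many points of $\Gamma \cap \partial N$ leaves pieces that make up $\Gamma \cap N$ and pieces that lie in $D$. Thus $\sum_j f_j$ and $\Gamma \cap N$ have the same class in $H_1(M, D)$, and (T1) applies.
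\end{proof}

\subsection{The edge index}

Let $A_t$ be a norm continuous path of bounded self-adjoint Fredholm operators. Its \textit{spectral flow} is defined as follows \cite{Phi}. Divide the path into pieces, on each of which there is an $\varepsilon > 0$ such that $\pm\varepsilon \notin \sigma(A_t)$ and the spectral subspace of $[-\varepsilon, \varepsilon]$ is finite dimensional. Then add up, over the pieces, the increase in the dimension of the spectral subspace of $[0, \varepsilon]$. The result is independent of the choices, additive, and invariant under homotopies with fixed ends.

From now on $\hat{H}$ satisfies Assumption \ref{assumption}. By Corollary \ref{cor:zero}, $\hat{H}^\sharp(k)$ is Fredholm for $k \notin \pi(W)$. The spectral flow along loops therefore defines a class
$$
\Sf \in \mathrm{Hom}(\pi_1(T^2 \setminus \pi(W)), \Z) = H^1(T^2 \setminus \pi(W)).
$$

\begin{dfn}[{\cite[Definition 3.9]{Gomi}}] \label{dfn:edge_index}
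The \textit{edge index} is $\mathcal{F}(\hat{H}^\sharp) = -\PD(\Sf)$.
\end{dfn}

\subsection{Proof of the main theorem}

Corollary \ref{cor:zero} gives
$$
F = \{ k \in T^2 \mid b(k) = 0,\ \lvert a(k) \rvert \le 1 \} = C \sqcup \pi(W).
$$
Since $F$ is closed, $C$ is closed in $T^2 \setminus \pi(W)$. By (A2) it is a $1$-dimensional submanifold, possibly empty. We make it a curve by orienting it so that $b$ decreases in the positive normal direction.

\begin{lem} \label{lem:edge}
We have $-\Sf = \tau_C$.
\end{lem}

\begin{proof}
It suffices to evaluate both sides on a smooth loop $\gamma$ in $T^2 \setminus \pi(W)$ transverse to $C$. Such a loop crosses $C$ finitely often, and $\hat{H}^\sharp(\gamma(t))$ is invertible at all other times. Let $t_0$ be a crossing time, and let $\varepsilon$ be half the value of $g$ there. For $t$ near $t_0$, Proposition \ref{prop:spectrum} shows that the spectrum in $[-\varepsilon, \varepsilon]$ is the simple eigenvalue $b(\gamma(t))$. So the crossing contributes the sign of $(b \circ \gamma)'(t_0)$ to the spectral flow. By (T2) it contributes the opposite sign to $\tau_C$.
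\end{proof}

Now lift the Fermi arc to the bulk by the continuous map
$$
\lambda : F \to T^3, \qquad \lambda(k) = \big(k, \arccos(-a(k))\big).
$$
It satisfies $\pi \circ \lambda = \mathrm{id}$, sends $\pi(W)$ into $W$, and embeds $C$ smoothly. We give $\lambda(C)$ the orientation of $C$.

\begin{lem} \label{lem:bulk}
The set $\lambda(C)$ is a curve in $T^3 \setminus W$, and $c_1(E_{\hat{H}}) = \tau_{\lambda(C)}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Bloch}, $\lambda(C) = n^{-1}(p)$, which is closed in $T^3 \setminus W$. At a point of $C$, take a positive tangent vector $v$ and a positive normal vector $w$, so that $db(w) < 0$. The vector $d\lambda(v)$ differs from $v$ by a multiple of $\partial_{k_z}$. Hence $(d\lambda(v), w, \partial_{k_z})$ is a positive frame of $T^3$, and $(w, \partial_{k_z})$ is a positive normal frame of $\lambda(C)$. Lemma \ref{lem:Bloch} gives
$$
(dn_z \wedge dn_x)(w, \partial_{k_z}) = -\frac{db(w)}{\sin k_z} > 0.
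$$
So (T3) applies to $n$, and \eqref{eq:Chern} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Property (1) holds by definition. Let $f_j$ be the paths that Lemma \ref{lem:curve} provides for $C$. They lie in $F$, and the paths $\lambda \circ f_j$ parametrize $\lambda(C)$ in the same manner. Combining Lemma \ref{lem:curve} with Lemmas \ref{lem:edge} and \ref{lem:bulk}, we get
$$
\mathcal{F}(\hat{H}^\sharp) = \Big[ \sum\nolimits_j f_j \Big], \qquad
\PD(c_1(E_{\hat{H}})) = \Big[ \sum\nolimits_j \lambda \circ f_j \Big].
$$
Since $\pi \circ \lambda = \mathrm{id}$, this proves (2). The images of the $f_j$ cover $C$. Add a constant path at each point of $\pi(W)$ that they miss. This does not change the relative class, and the images now have union $F$, which proves (3).
\end{proof}

\subsection{Examples}

Take $a = 2 + \cos k_x + \cos k_y$ and $b = \sin k_y$, the first example in \cite{Gomi}. Then $F = [\pi/2, 3\pi/2] \times \{ \pi \}$. Across this segment $b$ decreases with $k_y$, so $\mathcal{F}(\hat{H}^\sharp)$ is represented by the segment run in the direction of increasing $k_x$. The Dirac string above it is
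$$
k_x \mapsto \big(k_x, \pi, \arccos(-1 - \cos k_x)\big),
$$
which joins the Weyl points $(\pi/2, \pi, \pi)$ and $(3\pi/2, \pi, \pi)$.

Next take $a = 1 + \cos k_y$ and $b = \sin k_y$. Then $W$ is empty, and the circle $F = S^1 \times \{ \pi \}$ represents a non-zero class. The Jacobian of $(a, b)$ vanishes identically, so condition (d) of \cite{Gomi} fails, but Theorem \ref{thm:main} applies.


\section{Spectral analysis of the local model}
\label{sec:spectral_analysis}

We use the familiar device of squaring a block operator.

\begin{proof}[Proof of Proposition \ref{prop:spectrum}]
Multiplication by $e^{i\theta}$ on $L^2_+(S^1, \C)$ is the unilateral shift $S$, an isometry. Put $Q = a + S$ and $\delta = \big\lvert 1 - \lvert a \rvert \big\rvert$, so that $g^2 = b^2 + \delta^2$. The operator $A = \hat{H}^\sharp_{\loc}(a, b)$ and its square are
$$
A = \begin{pmatrix} b & Q \\ Q^* & -b \end{pmatrix}, \qquad
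A^2 = b^2 + \begin{pmatrix} QQ^* & 0 \\ 0 & Q^*Q \end{pmatrix}.
$$
If $\lvert a \rvert = 1$, then $A^2 \ge b^2 = g^2$ and we are done.

Suppose $\lvert a \rvert \neq 1$. The triangle inequality gives $\lVert Qy \rVert \ge \delta \lVert y \rVert$ for all $y$. So the range of $Q$ is closed and equals $(\Ker Q^*)^\perp$. For $x = Qy$ in this range,
$$
\lVert x \rVert^2 = \langle Q^*x, y \rangle
\le \delta^{-1} \lVert Q^*x \rVert \, \lVert x \rVert,
$$
so that $\lVert Q^*x \rVert \ge \delta \lVert x \rVert$. On $K = \Ker Q^* \oplus 0$ the operator $A$ acts as the scalar $b$, and $\lvert b \rvert < g$. On the invariant subspace $K^\perp$ the two estimates give $A^2 \ge g^2$, so this part has no spectrum in $(-g, g)$.

Finally, in Fourier coefficients the equation $Q^*x = 0$ reads $x_{m+1} = -a x_m$ for $m \ge 1$. Hence $\dim K = 1$ if $\lvert a \rvert < 1$, and $K = 0$ if $\lvert a \rvert > 1$.
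\end{proof}


\begin{thebibliography}{99}

\bibitem{AMV}
N.~P.~Armitage, E.~J.~Mele and A.~Vishwanath,
\textit{Weyl and Dirac semimetals in three-dimensional solids}.
Rev. Mod. Phys. 90 (2018), 015001.

\bibitem{B-T}
R.~Bott and L.~W.~Tu,
\textit{Differential forms in algebraic topology}.
Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{Bre}
G.~E.~Bredon,
\textit{Topology and geometry}.
Graduate Texts in Mathematics 139, Springer, 1993.

\bibitem{Dwi}
V.~Dwivedi,
\textit{Fermi arc reconstruction at junctions between Weyl semimetals}.
arXiv:1711.06285.

\bibitem{Gomi}
K.~Gomi,
\textit{Homological bulk-edge correspondence for Weyl semimetal}.
arXiv:2101.00070.

\bibitem{Hatsu}
Y.~Hatsugai,
\textit{Chern number and edge states in the integer quantum Hall effect}.
Phys. Rev. Lett. 71 (1993), 3697--3700.

\bibitem{M-T1}
V.~Mathai and G.~C.~Thiang,
\textit{Global topology of Weyl semimetals and Fermi arcs}.
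J. Phys. A 50 (2017), 11LT01. arXiv:1607.02242.

\bibitem{M-T2}
V.~Mathai and G.~C.~Thiang,
\textit{Differential topology of semimetals}.
Comm. Math. Phys. 355 (2017), 561--602. arXiv:1611.08961.

\bibitem{M-S}
R.~S.~K.~Mong and V.~Shivamoggi,
\textit{Edge states and the bulk-boundary correspondence in Dirac Hamiltonians}.
Phys. Rev. B 83 (2011), 125109. arXiv:1010.2778.

\bibitem{Phi}
J.~Phillips,
\textit{Self-adjoint Fredholm operators and spectral flow}.
Canad. Math. Bull. 39 (1996), 460--467.

\bibitem{Sha}
J.~Shapiro,
\textit{The bulk-edge correspondence in three simple cases}.
arXiv:1710.10649.

\bibitem{SPFKS}
D.~Sticlet, F.~Pi\'echon, J.-N.~Fuchs, P.~Kalugin and P.~Simon,
\textit{Geometrical engineering of a two-band Chern insulator in two dimensions with arbitrary topological index}.
Phys. Rev. B 85 (2012), 165456. arXiv:1201.6613.

\bibitem{Th1}
G.~C.~Thiang,
\textit{On spectral flow and Fermi arcs}.
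Comm. Math. Phys. 385 (2021), 465--493. arXiv:2007.06193.

\bibitem{Th2}
G.~C.~Thiang,
\textit{Topological semimetals}.
arXiv:2407.12692.

\bibitem{Wan}
X.~Wan, A.~M.~Turner, A.~Vishwanath and S.~Y.~Savrasov,
\textit{Topological semimetal and Fermi-arc surface states in the electronic structure of pyrochlore iridates}.
Phys. Rev. B 83 (2011), 205101.

\end{thebibliography}

\end{document}
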